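\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\et}{\quad\mbox{and}\quad}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\ua}{\mathbf{a}}
\newcommand{\ud}{\mathbf{d}}
\newcommand{\ue}{\mathbf{e}}
\newcommand{\ug}{\mathbf{g}}
\newcommand{\uL}{\mathbf{L}}
\newcommand{\uP}{\mathbf{P}}
\newcommand{\ur}{\mathbf{r}}
\newcommand{\uR}{\mathbf{R}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\uv}{\mathbf{v}}
\newcommand{\uw}{\mathbf{w}}
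\newcommand{\ux}{\mathbf{x}}
\newcommand{\uX}{\mathbf{X}}
\newcommand{\uy}{\mathbf{y}}

\begin{document}

\title[Realizing systems uniformly in the dimension]
{Points realizing quasi-regular systems with an error independent of the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roy showed that a quasi-regular $n$-system with mesh at least $\log 4$ describes the logarithms of the successive minima attached to some unit vector of $\bR^n$, with error at most $2n^2$. He later treated all $n$-systems, with an error depending on $n$. We prove that every quasi-regular system, whatever its mesh, is realized with an error bounded by an absolute constant. This is best possible up to the value of the constant. For arbitrary $n$-systems we obtain the error $O(\log n)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ be an integer, put $m=n-1$, and let $\uu$ be a unit vector of $\bR^n$ for the Euclidean norm. The parametric geometry of numbers of Schmidt and Summerer \cite{SS1,SS2} studies rational approximation to $\uu$ through the convex bodies
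\[
 \cC_\uu(e^q)=\{\ux\in\bR^n\,;\ \|\ux\|\le1,\ |\ux\cdot\uu|\le e^{-q}\}\quad(q\ge0).
\]
Denote by $\uL_\uu(q)\in\bR^n$ the list of the logarithms of the successive minima of $\cC_\uu(e^q)$ with respect to $\bZ^n$. The combinatorial models for $\uL_\uu$ are the following maps, where $\Phi_n$ sorts $n$ numbers in non-decreasing order.

\begin{definition}
An \emph{$n$-system}, or $(n,0)$-system, on $[q_0,\infty)$ is a map $\uP=\Phi_n(p_1,\dots,p_n)$, where $p_1,\dots,p_n$ are continuous non-negative functions with sum $q$, subject to two rules. On each interval of some locally finite subdivision, one $p_j$ rises with slope $1$ and the others are constant. At a point of subdivision, the function which starts to rise is not above the one which stops.

Let $0<X_1<X_2<\cdots$ be unbounded. Put $X_i=0$ for $i\le0$ and $\uX_i=(X_{i-m+1},\dots,X_i)$. The associated \emph{quasi-regular} system is given on $[0,\infty)$ by
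\begin{equation}\label{eq:qr}
 \uP(X_{i-m+1}+\cdots+X_i+z)=\Phi_n(\uX_i,z)\quad(i\ge0,\ X_{i-m}\le z\le X_{i+1}).
\end{equation}
\end{definition}

In \cite{R1}, Roy proved that, if $X_{i+1}-X_i\ge\log4$ for all $i\ge1$, then some $\uu$ satisfies $\|\uP(q)-\uL_\uu(q)\|_\infty\le2n^2$ for $q\ge X_1+\cdots+X_n$. (His normalization replaces each component $F(q)$ of both maps by $F(nq)-q$, which does not affect the error.) In \cite{R2} he realized all $n$-systems up to a bounded error. This was extended to matrices by Das, Fishman, Simmons and Urba\'nski \cite{DFSU}, and to number fields by Po\"els and Roy \cite{PR}. The errors in these works depend on $n$, and we know of no published bound that is sublinear in $n$. In \cite{R1}, the appeal to Minkowski's second theorem already costs a term of order $n\log n$. Over fields of rational functions, by contrast, Roy and Waldschmidt \cite{RW} obtain an exact realization.

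Our main result removes from the theorem of \cite{R1} both the condition on the mesh and the dependence on $n$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. For each $n\ge2$ and each quasi-regular $n$-system $\uP$, there is a unit vector $\uu$ of $\bR^n$ such that
\[
 \|\uP(q)-\uL_\uu(q)\|_\infty\le C\quad(q\ge0).
\]
\end{theorem}

\begin{theorem}\label{thm:log}
There is an absolute constant $C$ such that, for each $n\ge2$ and each $n$-system $\uP$ on $[q_0,\infty)$, some unit vector $\uu$ of $\bR^n$ satisfies
\[
 \|\uP(q)-\uL_\uu(q)\|_\infty\le C\log n\quad(q\ge q_0).
\]
\end{theorem}

For example, the choice $X_i=i/n$ yields in each dimension a vector $\uu$ for which all minima of $\cC_\uu(Q)$ stay within an absolute factor of $Q^{1/n}$ for all $Q\ge1$.

In no dimension can the bound in Theorem \ref{thm:main} be less than $\frac14\log2$. Indeed, if $X_2=\frac14\log2$ and $X_{n+1}\ge2$, the first component of $\uP$ equals $X_2$ on an interval of length $1$, while that of $\uL_\uu$ has slope $1$ as long as it lies in $(0,\frac12\log2)$. We do not compute $C$, which is very large in our proof. We also leave open whether an absolute constant suffices in Theorem \ref{thm:log}.

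As in \cite{R1,R2}, we change a basis of $\bZ^n$ one vector at a time and obtain $\uu$ as a limit of normals to rational hyperplanes. Section \ref{sec:lift} reduces both theorems to keeping a certain $m\times m$ matrix bounded, along with its inverse. Each change of basis perturbs that matrix. If the vectors grow by a power of $n$ at each change, orthogonalization absorbs the perturbations, and this gives Theorem \ref{thm:log}. If they grow by a bounded factor, integer coefficients are too coarse for this, and we arrange instead that perturbations cancel over long periods.

For that purpose we borrow the commutator recursion of the Solovay--Kitaev theorem \cite{DN}. Conjugation by exact symmetries is also used in its inverse-free versions \cite{SCHL,BG}. Here the available matrices vary with time and all estimates must be uniform in $m$, so we prove what we need from scratch. A last ingredient is the construction of bounded flows from discrepancy estimates, an idea from the work of Laczkovich \cite{La} and of Marks and Unger \cite{MU} on circle squaring.

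Throughout, implied constants are absolute, and $\|\ \|$ applied to a matrix is the operator norm.

\section{Schedules and their lifts}\label{sec:lift}

We index the coordinates of $\bR^m$ by $G=\bZ/m\bZ$, whose elements we call \emph{slots}. For $f\in\bR^m$, we write $e^f$ for the diagonal matrix with entries $e^{f_j}$.

A \emph{schedule} is a sequence of operations on a point $\ua=(a_j)\in\bR^m$, initially $0$, whose coordinates are called \emph{heights}. There are two kinds of operations. The $t$-th \emph{move} raises the height of one slot $\ell_t$ from $\beta_t$ to $\alpha_t$. A \emph{reset} adds to $\ua$ a vector $f$ with sum $0$ and $\|f\|_\infty\le6$. Two resets are never consecutive. We put $\beta_0=0$ and require that, for some $W\ge1$ called the \emph{gap},
\[
 \alpha_t\ge\max\{\beta_{t-1},\beta_t\}+W\quad(t\ge1).
\]
Let $\ua_t$ be the point just before move $t+1$, let $h_t$ be the sum of its coordinates, and let $q_t=h_t+\beta_t$. Then $q_0=0$ and $q_{t+1}=h_t+\alpha_{t+1}\ge q_t+1$. If there are only $t$ moves, $\ua_t$ is the final point and $q_{t+1}=\infty$. The \emph{profile} of the schedule is
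\[
 \uR(q)=\Phi_n(\ua_t,\,q-h_t)\quad(q_t\le q<q_{t+1}).
\]

A \emph{lift} of the schedule is a varying basis $(\ux_1,\dots,\ux_m,\uw)$ of $\bZ^n$, initially the canonical one. At a move of the slot $\ell$, we choose \emph{coefficients} $\varepsilon=\pm1$ and $c_j\in\bZ$, and replace
\[
 (\ux_\ell,\uw)\quad\text{by}\quad\Big(\varepsilon\uw+\sum_jc_j\ux_j,\ \ux_\ell\Big).
\]
Let $\pi\colon\bR^n\to\bR^m$ forget the last coordinate. Let $V$ be the matrix with columns $\uv_j=e^{-a_j}\pi(\ux_j)$, and let $\ur=e^{-\beta_t}\pi(\uw)$ when $t$ moves have been made. A reset replaces $V$ by $Ve^{-f}$. Move $t$ replaces $\ur$ by $\uv_\ell$, and $\uv_\ell$ by
\begin{equation}\label{eq:move}
 \varepsilon\theta\ur+\sum_jc_je^{a_j-\alpha_t}\uv_j,\quad\text{where}\quad\theta=e^{\beta_{t-1}-\alpha_t}\le e^{-W}.
\end{equation}

\begin{lemma}\label{lem:lift}
Suppose that a lift keeps $\|V^{\pm1}\|$, $|\det V|^{\pm1}$ and $\|\ur\|$ at most $K$ at all times, where $K\ge2$. Then some unit vector $\uu$ satisfies $\|\uR(q)-\uL_\uu(q)\|_\infty=O(\log K)$ for $q\ge0$.
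\end{lemma}

\begin{proof}
We write $\asymp$ for equality up to a factor $K^{O(1)}$. After $t$ moves, let $\phi_t$ be the linear form with $\phi_t(\ue_n)=1$ that vanishes at $\ux_1,\dots,\ux_m$. It is the quotient of $\det(\ux_1,\dots,\ux_m,\cdot)$ by $e^{h_t}\det V$, so $|\phi_t(\uw)|\asymp e^{-h_t}$.

We have $\phi_{t+1}-\phi_t=\psi\circ\pi$ for some linear form $\psi$. Just before move $t+1$, this form vanishes on each column of $V$ except the one of index $\ell_{t+1}$, where its absolute value is $\asymp e^{-\beta_{t+1}-h_{t+1}}=e^{-q_{t+1}}$. Thus $\|\psi\|\le K^{O(1)}e^{-q_{t+1}}$. It follows that the $\phi_t$ have a limit (or a last term) $\phi$, with
\[
 |\phi(\ux)-\phi_t(\ux)|\le K^{O(1)}e^{-q_{t+1}}\|\pi(\ux)\|\quad(\ux\in\bR^n).
\]
The case $t=0$ gives $\|\phi\|\asymp1$ and $\|\ux\|\asymp\|\pi(\ux)\|+|\phi(\ux)|$. Define $\uu$ by $\ux\cdot\uu=\phi(\ux)/\|\phi\|$. For $q_t\le q<q_{t+1}$ we get
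\[
 \max\{\|\ux\|,e^q|\ux\cdot\uu|\}\asymp\|\pi(\ux)\|+e^q|\phi_t(\ux)|.
\]
Write $\ux=k\uw+\sum k_j\ux_j$. The last term is $\asymp|k|e^{q-h_t}$, and $\|\pi(k\uw)\|\le K|k|e^{q-h_t}$. So the right side is
\[
 \asymp\Big(k^2e^{2(q-h_t)}+\sum_jk_j^2e^{2a_j}\Big)^{1/2},\quad\text{where }\ua=\ua_t.
\]
The logarithms of the minima of $\bZ^n$ for this norm are the coordinates of $\uR(q)$.
\end{proof}

\section{Arbitrary systems}

Rounding the coordinates of $\uP$ separately could change their sum by an amount of order $n$. To avoid this we use two-way rounding, due to Spencer (see the first lemma of \cite{Kn}). It states that finitely many real numbers, given in two orders, can each be rounded up or down to an integer so that every partial sum in either order changes by less than $1$.

\begin{lemma}\label{lem:grid}
For each $n$-system $\uP$ on $[0,\infty)$ and each $W\ge1$, there is a schedule with gap $W$, without resets and with heights in $W\bZ$, such that $\|\uP(q)-\uR(q)\|_\infty\le4W$ for $q\ge0$.
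\end{lemma}

\begin{proof}
By scaling we may take $W=1$. Let $z(q)$ be the value of the rising function, taken right-continuous. Cut $[0,\infty)$ into maximal intervals $[Q_{k-1},Q_k)$ on which $\lfloor z\rfloor$ has a constant value $y_k$, and let $x_k=Q_k-Q_{k-1}$. For each integer $h\ge0$, put
\[
 c_h(k)=\sum_{i\le k,\ y_i=h}x_i=\sum_j\min\{1,\max\{0,P_j(Q_k)-h\}\}.
\]
We can round the $x_k$ to integers $\bar x_k$ so that the corresponding sums $\bar Q_k$ and $\bar c_h(k)$ differ from $Q_k$ and $c_h(k)$ by less than $1$. For finitely many terms, append for each $h$ one term making the total at level $h$ an integer, and take as second order the one which sorts by level and then by index. The infinite case follows by compactness. We then have
\begin{equation}\label{eq:count}
 \#\{j\,;\,P_j(Q_k)\ge h+1\}\le\bar c_h(k)\le\#\{j\,;\,P_j(Q_k)>h\},
\end{equation}
and so $n\ge\bar c_0(k)\ge\bar c_1(k)\ge\cdots$. Hence, starting from $0\in\bR^n$, we may at stage $k$ raise $\bar x_k$ coordinates from $y_k$ to $y_k+1$, one after the other at unit speed. Let $\bar\uP$ be the resulting sorted map. By \eqref{eq:count}, $\|\bar\uP(\bar Q_k)-\uP(Q_k)\|_\infty\le1$. Each component of either map varies by at most $1$ during a stage, and $\uP$ is $1$-Lipschitz. Thus $\|\bar\uP-\uP\|_\infty\le4$.

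If $k<k'$ are consecutive non-empty stages, then $y_{k'}\le y_k+1$. Otherwise, since $z$ has no upward jump, it would go from $y_k+1$ to $y_k+2$ within a single intermediate interval, whose length $x_i\ge1$ cannot be rounded to $0$. After merging the unit rises which prolong each other, $\bar\uP$ therefore consists of rises from $\beta_{t-1}$ to $\alpha_t$, for integers with $\beta_0=0$ and $\alpha_t>\max\{\beta_{t-1},\beta_t\}$. The $m$ coordinates at rest follow a schedule with profile $\bar\uP$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:log}}]
We extend $\uP$ to $[0,\infty)$ by raising the $p_j$ in turn from $0$ to $p_j(q_0)$, ending with the one which rises just after $q_0$. Take the schedule of Lemma \ref{lem:grid} with $e^{-W}=\vartheta:=(100n)^{-3}$.

Write $j\prec i$ if $a_j<a_i$, or if $a_j=a_i$ and $j$ reached that height later than $i$. Initial ties are broken arbitrarily. Let $U_i$ be the span of the $\uv_j$ with $j\prec i$. We construct by induction a lift such that
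\begin{equation}\label{eq:orth}
 \big|\|\uv_i\|-1\big|\le3m\vartheta\et\|\proj_{U_i}(\uv_i)\|\le20m\vartheta\quad(i\in G).
\end{equation}
This gives $\|V^TV-I\|\le40m^2\vartheta\le10^{-4}/m$ and $\|\ur\|\le2$, so Lemma \ref{lem:lift} applies with $K=2$ and proves the theorem.

At move $t$, the slots of height less than $\alpha_t$ are $\ell=\ell_t$ and those which will precede $\ell$ after the move. Let $\uv$ be the normalized component of $\uv_\ell$ orthogonal to the columns of the latter slots. Since $e^{a_j-\alpha_t}\le\vartheta$ whenever $a_j<\alpha_t$, we can bring \eqref{eq:move} within $3m\vartheta$ of $\uv$ using only such slots $j$. Then \eqref{eq:orth} holds for $i=\ell$. The column changes by less than $1/100$, so the new matrix has $\|V^{-1}\|\le2$.

It remains to follow a slot $i$ while it is at rest. Call a move \emph{inner} if its slot precedes $i$ both before and after it. Other moves do not enlarge $U_i$. At an inner move, let $\eta\le2$ be the Euclidean distance from $\ur$ to $U_i$. The new column is within $\vartheta\eta$ of a vector of $U_i$ whose coefficient on the old $\uv_\ell$ is at least $1/2$. So $\|\proj_{U_i}(\uv_i)\|$ grows by at most $4\vartheta\eta$, and the new value of $\eta$ is at most $2\vartheta\eta$. A run of consecutive inner moves thus contributes at most $16\vartheta$.

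If move $t$ is inner, then $\beta_{t-1}<\alpha_t\le a_i$. Hence a maximal run follows either the move of $i$ itself or a move by which a slot overtakes $i$. There are at most $m$ such runs, and \eqref{eq:orth} follows.
\end{proof}

\section{Matrices concentrated near the diagonal}

From now on we assume $m\ge3$. Given $g_0=1$ and $g_1,\dots,g_8\in G$, let $|z|$ be the word length of $z\in G$ for the generators $\pm g_i$. A ball of radius $r$ has at most $(2r+1)^9$ elements. A set is \emph{$r$-separated} if its points are at mutual distances greater than $r$. By greedy colouring, $G$ splits into at most $(2r+1)^9$ such sets.

For $f\in\bR^m$ with sum $0$, let $\Var(f)=\sum_j|f_{j+1}-f_j|$, and let $N(f)$ be the least value of $\max|\varphi(j,z)|$ over all representations
\[
 f=\sum_{j\in G}\sum_{|z|=1}\varphi(j,z)(\ue_{j-z}-\ue_j).
\]
By telescoping along a shortest word for $z$, we get
\begin{equation}\label{eq:route}
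 N\Big(\sum_jc_j(\ue_{j+z}-\ue_j)\Big)\le|z|\max_j|c_j|\quad(z\in G).
\end{equation}

\begin{lemma}\label{lem:flow}
One can choose $g_1,\dots,g_8$ so that $N(f)=O(\Var(f))$ for all $f$ with sum $0$.
\end{lemma}

\begin{proof}
For an integer $1\le\xi\le m/2$, put $\delta_\xi=\xi^{-1/4}/10$. We want some $\xi g_i/m$ to be at distance at least $\delta_\xi$ from $\bZ$. If $g_0$ fails, then $\xi/m<\delta_\xi$, so a random element of $G$ fails with probability at most $3\delta_\xi$. As $\sum_\xi(3\delta_\xi)^8<1$, some choice of $g_1,\dots,g_8$ works for all $\xi$. Put
\[
 (\cT f)_j=\frac1{36}\sum_{i=0}^8(2f_j+f_{j+g_i}+f_{j-g_i}).
\]
Then $\cT^k$ is the convolution with a probability measure $\mu$ on $G\simeq\frac1m\bZ/\bZ$ satisfying $|\hat\mu(\xi)|\le\exp(-ck\xi^{-1/2})$ for these $\xi$, where $c>0$ is absolute.

Let $k\ge1$ and $H=\lceil k^{3/2}\rceil$. The Erd\H{o}s--Tur\'an inequality \cite[Ch.~2, Thm.~2.5]{KN} bounds the discrepancy of $\mu$ on arcs by $O(1/H+\sum_{\xi\le H}|\hat\mu(\xi)|/\xi)$. We use it when $H\le m/2$, and we use Fourier inversion on $G$ otherwise. In both cases each arc $A$ of $G$ has $\mu(A)=|A|/m+O(k^{-3/2})$. Now $f$ is a combination of the functions $1_A-|A|/m$ with coefficients of total absolute value at most $\Var(f)$. So $h=\sum_{k\ge0}\cT^kf$ has $\|h\|_\infty=O(\Var(f))$, and $f=h-\cT h$ is a representation of the required kind.
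\end{proof}

We fix such generators. For $\rho>0$ and a real $m\times m$ matrix $Y$, put
\[
 \|Y\|_\rho=\sum_{z\in G}e^{\rho|z|}\max_i|Y_{i,i+z}|.
\]
This norm is submultiplicative and dominates $\|Y\|$. When $Y$ has trace $0$, we also put
\[
 |Y|_\rho=\|Y\|_\rho+\rho N(\diag\,Y),
\]
and the use of this notation will imply that the trace is $0$. The diagonal of $[Y,Z]$ is $\sum Y_{ij}Z_{ji}(\ue_i-\ue_j)$. So \eqref{eq:route} gives $|[Y,Z]|_\rho\le3\|Y\|_\rho\|Z\|_\rho$ for all $Y,Z$. Since $UYU^{-1}=Y+[U,YU^{-1}]$, we deduce that
\begin{equation}\label{eq:conj}
 |UYU^{-1}|_\rho\le4\|U\|_\rho\|U^{-1}\|_\rho|Y|_\rho.
\end{equation}
Moreover, the Campbell--Hausdorff formula holds for $|\ |_\rho$ with absolute constants. Namely, if $\sigma=\sum|Y_i|_\rho$ is less than a suitable absolute constant, then
\begin{equation}\label{eq:CH}
 e^{Y_1}\cdots e^{Y_r}=e^Y\quad\text{with}\quad\Big|Y-\sum_iY_i-\frac12\sum_{i<j}[Y_i,Y_j]\Big|_\rho=O(\sigma^3).
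\end{equation}

We will also multiply many factors, each concentrated near one slot. To measure this concentration, put
\[
 \langle Y\rangle_{\ell,\rho}=\sum_{i,j}e^{\rho(|i-\ell|+|j-\ell|)}|Y_{ij}|.
\]
Then $\|Y\|_\rho\le\langle Y\rangle_{\ell,\rho}$ and $\langle UYU'\rangle_{\ell,\rho}\le\|U\|_\rho\|U'\|_\rho\langle Y\rangle_{\ell,\rho}$.

\begin{lemma}\label{lem:local}
Let $0<\rho\le1$ and let $\ell_1,\dots,\ell_r$ be slots, none occurring more than $\mu$ times. Suppose that $\det(I+K_t)=1$ and $\langle K_t\rangle_{\ell_t,3\rho}\le\kappa$ for each $t$. If $\eta=\mu\kappa\rho^{-18}$ is less than a suitable absolute constant, then $(I+K_1)\cdots(I+K_r)=e^Y$ with $|Y|_\rho=O(\eta)$.
\end{lemma}

\begin{proof}
Consider first matrices $Z_t$ of trace $0$ with $\langle Z_t\rangle_{\ell_t,\sigma}=O(\kappa)$, where $\sigma\in\{2\rho,3\rho\}$. Let $Q=\sum|Z_t|$, the absolute values being taken entrywise. Then
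\[
 Q_{i,i+z}=O\Big(\mu\kappa e^{-(\sigma-\rho)|z|}\sum_{x\in G}e^{-\rho(|x|+|x+z|)}\Big).
\]
As $\sum_xe^{-\rho|x|}=O(\rho^{-9})$, this gives $\|Q\|_{\sigma-\rho}=O(\eta)$. Next, write the diagonal of $Z_t$ as $\sum_z(Z_t)_{\ell_t+z,\ell_t+z}(\ue_{\ell_t+z}-\ue_{\ell_t})$, sum over $t$, and apply \eqref{eq:route} for each $z$. We obtain $|\sum Z_t|_\rho=O(\eta)$.

Now let $Y_t=\log(I+K_t)$ and $U_t(s)=e^{sY_1}\cdots e^{sY_t}$ for $0\le s\le1$. The entries of $U_t(s)^{\pm1}$ are dominated by those of $\sum_{p\ge0}Q^p$, where $Q=\sum|Y_t|$. The case $\sigma=3\rho$ thus gives $\|U_t(s)^{\pm1}\|_{2\rho}\le2$. The case $\sigma=2\rho$ then shows that
\[
 \Omega(s):=U_r'(s)U_r(s)^{-1}=\sum_tU_{t-1}(s)Y_tU_{t-1}(s)^{-1}
\]
has $|\Omega(s)|_\rho=O(\eta)$. Since $U_r(1)$ is the limit as $k\to\infty$ of the products of the $e^{\Omega(i/k)/k}$ for $i=k,\dots,1$, we conclude by \eqref{eq:CH}.
\end{proof}

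\section{A recursive gain of precision}

Let $\cD$ be the group of diagonal matrices with entries $\pm1$, and suppose that $G=J_0\cup J_1$.

\begin{definition}
A \emph{machine} is a directed graph in which each vertex, or \emph{state}, has a \emph{type} $\iota\in\{0,1\}$, and each arrow carries a matrix of $\mathrm{SL}_m(\bR)$. We require that $\cD$ acts on the graph, preserving types and conjugating the matrices, and that each state of type $\iota$ is fixed by all $D\in\cD$ whose entries $-1$ have indices in $J_\iota$.
\end{definition}

The matrix of a path is the product, from left to right, of the matrices of its arrows. Its \emph{excursion} is the maximum of $\log\|M^{\pm1}\|$ over the matrices $M$ of its initial segments. Paths have at least one arrow.

Let $E_{ij}$ denote the matrix units, and put $E(A,z)=\sum_{i\in A}E_{i,i+z}$. A \emph{pulse of amplitude $|t|$} is a matrix $I+tE(A,z)$ where $|z|=1$ and $A$ is $2$-separated. We say that a machine has property $H(\lambda,\rho,T,b)$ if the following holds. For each state, each type $\iota$ and each pulse $\Pi$ of amplitude at most $1/\lambda$, there is a path from that state to a state of type $\iota$, of length at most $T$ and excursion at most $b$, whose matrix is $e^Y\Pi$ with $|Y|_\rho\le e^{-\lambda}$. We call $\Pi$ the \emph{target} and $Y$ the \emph{error} of the path.

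\begin{proposition}\label{prop:gain}
Suppose that $H(\lambda,\rho,T,b)$ holds, where $\lambda$ exceeds a suitable absolute constant and $\lambda^{-4}\le\rho\le1$. Let a state, a type $\iota$, a pulse $\Pi$ of amplitude at most $1/\lambda$, and a matrix $Y_0$ with $|Y_0|_\rho\le e^{-\lambda}$ be given. Then there is a path from that state to a state of type $\iota$, of length at most $T'=T\exp(O(\log^2\lambda))$ and excursion at most $b'=b+\lambda^{-1/2}$, whose matrix $M$ satisfies
\[
 e^{Y_0}M=e^Y\Pi\quad\text{with}\quad|Y|_{\rho/2}\le e^{-5\lambda/4}.
\]
In particular, $H(5\lambda/4,\rho/2,T',b')$ holds.
\end{proposition}

\begin{proof}
Put $\epsilon=e^{-\lambda}$, $\delta=\epsilon^{9/20}$ and $d=\lceil\lambda/\rho\rceil\le2\lambda^5$. We write $\tO(x)$ for a quantity of size at most $x\exp(O(\log^2\lambda))$.

\smallskip\noindent
\emph{Step 1: distant targets.} Let $A$ be $10d$-separated, let $1\le|z|\le d+1$ and let $|t|\le1/\lambda$. We claim that, if $|z|\le2^k$, then
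\begin{equation}\label{eq:far}
 I+te^{-\rho|z|}E(A,z)
\end{equation}
is a product of at most $(4\lceil\lambda\rceil)^k$ pulses of amplitude at most $1/\lambda$, whose partial products $U$ satisfy $\|U^{\pm1}\|_\rho\le(1+1/\lambda)^{4k+1}$. This is clear for $|z|=1$. Otherwise write $z=z'+z''$ with $|z|=|z'|+|z''|$ and $1\le|z'|,|z''|\le2^{k-1}$, and set
\[
 Z'=\lambda^{-1}e^{-\rho|z'|}E(A,z'),\qquad Z''=t\lambda\lceil\lambda\rceil^{-1}e^{-\rho|z''|}E(A+z',z'').
\]
The sets $A$, $A+z'$, $A+z$ are disjoint, so
\[
 (I+Z')(I+Z'')(I-Z')(I-Z'')=I+Z'Z''.
\]
The $\lceil\lambda\rceil$-th power of this matrix is \eqref{eq:far}, and the claim follows by induction.

Here we may take $k=O(\log\lambda)$. Replace each pulse by a path, and move the errors to the left using \eqref{eq:conj} and \eqref{eq:CH}. From any state we obtain a path with target \eqref{eq:far} and prescribed final type. It has length $\tO(T)$, excursion at most $b+O(\lambda^{-1}\log\lambda)$, and error $\tO(\epsilon)$ for $|\ |_\rho$.

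\smallskip\noindent
\emph{Step 2: a preliminary path.} We form a list of pairs $(z',z'')$. For each $z$ with $1\le|z|\le d$, we include one pair with sum $z$ and $z''\in\{1,-1\}\setminus\{z\}$. We also include the pairs $(z',-z')$ with $|z'|=1$. For a pair in the list and $j\in G$, put
\[
 F_j=e^{-\rho|z'|}E_{j-z',j},\qquad F'_j=e^{-\rho}E_{j,j+z''},\qquad B_j=[F_j,F'_j].
\]
Thus $B_j$ is either $e^{-\rho(|z'|+1)}E_{j-z',j+z''}$ or $e^{-2\rho}(E_{j-z',j-z'}-E_{jj})$. Call a matrix \emph{banded} if its entries $(i,j)$ vanish for $|i-j|>d$. Every banded $Z$ of trace $0$ is a linear combination of the $B_j$, over all pairs and all $j$, with coefficients $O(|Z|_\rho/\rho)$.

Partition $G$ into $\tO(1)$ sets $A$ which are $10d$-separated, each contained in one of $J_0$, $J_1$. Let $r_0=2\lceil\lambda^{50}\rceil$. For each pair, each $A$ and each $p=1,\dots,\lceil2\lambda\rceil$, we form a \emph{block} of $r_0$ consecutive triples of paths from Step 1. Each triple has targets
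\[
 \exp\Big(-2^{-p}\delta\sum_{j\in A}F'_j\Big),\qquad\exp\Big(\delta\sum_{j\in A}F_j\Big),\qquad\exp\Big(2^{-p}\delta\sum_{j\in A}F'_j\Big).
\]
These are of the form \eqref{eq:far}, because the exponents have square $0$. All these paths start and end in states of a type $\iota'$ with $A\subseteq J_{\iota'}$. We construct the blocks one after the other from the given state, inserting before each a path with target $I$ to adjust the type. We finish with a path of target $\Pi$ and final type $\iota$. In all there are $\tO(1)$ pieces.

Any piece of a block may now be replaced by its image under a matrix $D\in\cD$ with entries $1$ outside $A$, because its end points are fixed by $D$. This conjugates its error by $D$ and multiplies $F_j$ and $F'_j$ by $D_{jj}$ for $j\in A$. In the $r$-th triple we use signs $s_{rj}$ for the middle piece and signs $\tau_{rj}$ for both outer pieces.

\smallskip\noindent
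\emph{Step 3: changes of sign which preserve the errors.} For each error $Z$, and for $Z=Y_0$, let $Z^\flat$ be its banded part. We have
\begin{equation}\label{eq:band}
 |Z-Z^\flat|_{\rho/2}\le e^{-\rho d/2}|Z|_\rho=\tO(\epsilon^{3/2}).
\end{equation}
Fix a block and $j\in A$. Let $Z_r$ be the error of its $r$-th middle piece, and let $Z_{rj}$ consist of the off-diagonal entries of $Z_r^\flat$ in row $j$ and column $j$. As $A$ is $10d$-separated, the signs turn $Z_r^\flat$ into $Z_r^\flat+\sum_{j\in A}(s_{rj}-1)Z_{rj}$.

For $s\in\{\pm1\}^{r_0}$, the sum $\sum_rs_rZ_{rj}$ lies in the unit ball, for $|\ |_\rho$, of a space of dimension $O(\lambda^{45})$. This ball is covered by $\exp(O(\lambda^{46}))$ sets of diameter $\epsilon^2$, whereas at least $2^{r_0/2}$ vectors $s$ have sum $0$. So two distinct vectors $s^+,s^-$ with sum $0$ give sums within $\epsilon^2$ of each other.

These vectors differ in a positive even number of places and agree in an even number of places. We can therefore fix the $\tau_{rj}$ so that the products $\tau_{rj}s_r^+$ add up to $2$ on the first set of places and to $0$ on the second. Then
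\[
 \sum_r\tau_{rj}s_r^\pm=\pm2.
\]
We take $(s_{rj})_r=s^\sigma$, where one sign $\sigma$ remains free for each block and each $j\in A$, that is, for each pair, each $j\in G$ and each $p$.

Let $\Xi$ be the sum of $Y_0^\flat$ and of the banded parts of all the errors when every $\sigma$ is $+1$. Then $|\Xi|_\rho=\tO(\epsilon)$. For any other choice of the signs $\sigma$, this sum changes by $\tO(\epsilon^2)$ for $|\ |_\rho$. Indeed, within a block, distinct $j$ affect distinct off-diagonal entries, and only $\tO(1)$ values of $z$ contribute to the norm.

\smallskip\noindent
\emph{Step 4: cancellation.} Apply \eqref{eq:CH} to $e^Y=e^{Y_0}M\Pi^{-1}$, a product of $\tO(1)$ exponentials of matrices of norm at most $\delta$. Quadratic terms involving an error or $Y_0$ contribute $\tO(\delta\epsilon)$.

The logarithms of the targets in the $r$-th triple of a block add up to $\delta\sum_js_{rj}F_j$. Within a block these sums commute and add up to $0$. So the targets contribute no linear term, and their only quadratic contribution comes from within the triples. For one triple it equals $2^{-p}\delta^2\sum_js_{rj}\tau_{rj}B_j$. Using \eqref{eq:band}, we find, for the norm $|\ |_{\rho/2}$,
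\[
 Y=\Xi+\delta^2\sum_{(z',z'')}\sum_{j\in G}\Big(\sum_p2^{1-p}\sigma(z',z'',j,p)\Big)B_j+\tO(\delta^3+\delta\epsilon+\epsilon^{3/2}).
\]
Each inner sum can be brought within $2\epsilon$ of any number in $[-2,2]$. By Step 2, $\Xi$ is a combination of the $B_j$ with coefficients $\tO(\epsilon)$, hence smaller than $\delta^2$. A suitable choice of signs thus gives $|Y|_{\rho/2}=\tO(\epsilon^{27/20})\le\epsilon^{5/4}$.

Finally, the product of the pieces preceding any given one is $I+\tO(\delta)$. So the excursion is at most $b+O(\lambda^{-1}\log\lambda)\le b'$.
\end{proof}

\section{A schedule for a quasi-regular system}

We need a schedule in which consecutive moves concern nearby slots. The resets serve this purpose when the $X_i$ are very close together.

\begin{proposition}\label{prop:sched}
Let $\uP$ be quasi-regular, let $W\ge1$ be an integer, and let $S_1,S_2,\ldots\subset G$ satisfy $S_k\cap(S_k+1)=\emptyset$. There is a schedule with gap $W$ and with $\|\uP-\uR\|_\infty=O(W)$, whose operations are grouped into \emph{steps} $s=1,2,\dots$ as follows.
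\begin{itemize}
\item[1)] Step $s$ consists of at most one move, of the slot $s\bmod m$, possibly followed by a reset. Any $20W$ consecutive steps contain a move.
\item[2)] Any $m$ consecutive steps contain at most one reset, and each reset has $\Var(f)\le12$.
\item[3)] Let the $k$-th \emph{epoch} consist of the steps $6m(k-1)<s\le6mk$. In it, each slot outside $S_k$ has a move ending at least $W$ above the current heights of all slots of $S_k$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Thinning the sequence.} Put $\Lambda=20W$, and call $i\ge1$ \emph{narrow} if $X_i-X_{i-m}<\Lambda$. Group the narrow indices into maximal chains with consecutive differences at most $m$. A \emph{phase} is the interval of integers $[i_1,i_2]$ spanned by a chain, where $i_2$ may be infinite. At least $m$ indices lie between two phases. For $i$ in a phase, the narrow indices surrounding $i$ show that $X_i-X_{i-m}\le2\Lambda$.

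In each phase, start with $i=i_1-1$ and repeat the following as long as $i+m\le i_2$. Take the least $i'\ge i+m$ such that $i'=i_2$ or $X_{i'-m+1}\ge X_i+\Lambda$, delete $X_{i+1},\dots,X_{i'-m}$, and replace $i$ by $i'$. By minimality $X_{i'-m}<X_i+\Lambda$, so $X_{i'}-X_{i-m+1}\le5\Lambda$.

Let $(X'_r)$ be the remaining sequence, and call $X'_r-X'_{r-m}$ the \emph{increment} at $r$. Increments are unchanged outside the phases and are at most $5\Lambda$ inside. The \emph{tail} of a finite phase consists of its last $m$ remaining indices, or of all of them if there are fewer. Outside the tails, all increments are at least $\Lambda$.

\smallskip\noindent
\emph{An auxiliary process.} Start with $\uy=0\in\bR^m$. For $r=1,2,\dots$, make a step which raises the next slot in cyclic order from $X'_{r-m}$ to $X'_r$, with the following exception.

Suppose that a tail has increments less than $1$, the first at $r_1$ and the last at $r_2$. As $r_2-m<r_1$, we have $X'_{r_2}-X'_{r_1-m}<2$. Let $\tau$ be the sum of the increments at $r_1,\dots,r_2$. We replace these steps by $\lceil\tau/2\rceil\le r_2-r_1+1$ steps with equal increments of sum $\tau$. If $s$ is the last of them, we follow it by the reset which gives the values $X'_{r_2-m+1},\dots,X'_{r_2}$ to the slots $s+1,\dots,s+m$. Its vector $f$ has sum $0$ and $\Var(f)\le4+4+4$, hence $\|f\|_\infty\le6$.

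Let step $s$ raise its slot from $y_s^-$ to $y_s^+$, and put $y_0^-=0$. The sequence $(y_s^-)$ is non-decreasing. A tail now has at most $m$ steps, and at most one of them has increment less than $1$. Steps outside the tails are called \emph{ordinary}. At such a step, $y_s^+$ is at least every coordinate of $\uy$.

Let $\uy$ be the point before step $s$, and let $h$ be its sum. We claim that
\begin{equation}\label{eq:close}
 \|\Phi_n(\uy,z)-\uP(h+z)\|_\infty=O(W)\quad(y_{s-1}^-\le z\le y_s^+).
\end{equation}
By \eqref{eq:qr}, the left side vanishes if neither step $s-1$ nor step $s$ comes from a phase. It also vanishes for $z\le X_{i_1}$ at the first step of a phase, and for $z\ge X_{i_2-m}$ at the first step after it. In the remaining cases all coordinates of $(\uy,z)$ are $h/m+O(W)$, and $h$ lies between the sums of $\uX_{i-1}$ and $\uX_i$ for some $i$ in the phase. By \eqref{eq:qr} and monotonicity, all coordinates of $\uP(h+h/m)$ then lie in $[X_{i-m},X_i]$, so they are $h/m+O(W)$ as well. As $\uP$ is $1$-Lipschitz, \eqref{eq:close} follows.

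\smallskip\noindent
\emph{The schedule.} We apply the same resets to $\ua$ and $\uy$, and call $a_j-y_j$ the \emph{offset} of $j$. At an ordinary step of the $k$-th epoch, we move the slot so that its offset becomes $-W$ if it lies in $S_k$, $W$ if it lies in $S_k+1$, and $0$ otherwise. Thus each slot met in a tail has offset $0$ or $\pm W$ at that moment.

Call a step of a tail \emph{special} if that offset is $-W$ or if the step is the last of the tail. During a tail we keep a \emph{carry}, initially $0$.
\begin{itemize}
\item At a special step, we raise the slot by the increment if this is at least $3W$. Otherwise we only add the increment to the carry.
\item At any other step, we add the increment to the carry. If the result is at least $3W$, we raise the slot by that amount and empty the carry.
\end{itemize}
The $m$ steps before a tail meet at most two epochs, so at most three consecutive steps are special. Hence the carry is less than $12W$ after each step. In a tail, a step changes the offset by the old carry minus the new one. So offsets are at most $13W$ in absolute value, and they do not increase at special steps. Properties 1) and 2) follow.

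The sum of all offsets is always $O(W)$. Indeed, the offsets are determined by the last $2m$ steps, which meet $O(1)$ epochs and tails. So $G$ splits into $O(1)$ arcs on each of which both the values $W(1_{S_k+1}-1_{S_k})$ and the differences of carries telescope.

To check the gap, let move $t$ occur at step $s$. If the step is ordinary, then $\alpha_t\ge y_s^-+19W$ while $\beta_{t-1},\beta_t\le y_s^-+13W$. If it lies in a tail, then $\alpha_t\ge y_s^-+2W$ and $\beta_t\le y_s^-+W$. The last bound also holds for $\beta_{t-1}$. This is clear if $t=1$ or if move $t-1$ is in the same tail. Otherwise move $t-1$ is at the step just before the tail. Its slot was last met, if at all, at an ordinary step or at the last step of a tail, and so had offset at most $W$.

Any $3m$ consecutive steps contain $m$ consecutive ordinary ones. So, throughout the second half of the $k$-th epoch, the slots of $S_k$ have offset at most $-W$. In that half, every other slot has an ordinary move, which ends at height at least $y_s^+$. This proves 3).

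Finally, let moves $t$ and $t+1$ occur at steps $s$ and $s'$, with $s=0$ if $t=0$. For $q_t\le q<q_{t+1}$, the number $q-h_t\in[\beta_t,\alpha_{t+1}]$ is within $13W$ of $[y_{i-1}^-,y_i^+]$ for some $i$ with $s<i\le s'$. The point $\uy$ before step $i$ differs from $\ua_t$ by $O(W)$, both in each coordinate and in sum. So \eqref{eq:close} gives $\|\uP(q)-\uR(q)\|_\infty=O(W)$.
\end{proof}

\section{Proof of the main theorem}

Let $W$ be a sufficiently large absolute integer and put $\rho=1/W$. Until the end of Lemma \ref{lem:base}, implied constants do not depend on $W$. By Theorem \ref{thm:log} we may assume that $m$ is large in terms of $W$. The diameter $\Delta$ of $G$ is then large too, since $m\le(2\Delta+1)^9$. Take $o_0=0$ and $o_1\in G$ with $|o_1|=\Delta$. The sets
\[
 J_\iota=\{j\in G\,;\ |j-o_\iota|\ge\Delta/2\}\quad(\iota=0,1)
\]
cover $G$. Partition $G$ into $O(1)$ $2$-separated \emph{classes}, let $(S_k)$ run periodically through them, and fix the schedule of Proposition \ref{prop:sched}.

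We describe a lift by $\omega=V^{-1}\ur$ and $\gamma=\log\det V$. By \eqref{eq:move}, a move of the slot $\ell$ multiplies $V$ on the right by the matrix $M$ obtained from $I$ by replacing column $\ell$ with
\begin{equation}\label{eq:g}
 \ug=\varepsilon\theta\omega+\sum_jc_je^{a_j-\alpha_t}\ue_j.
\end{equation}
If $\ug_\ell>0$, the new values of $\omega$ and $\gamma$ are
\begin{equation}\label{eq:omega}
 M^{-1}\ue_\ell=\ug_\ell^{-1}\Big(\ue_\ell-\sum_{j\ne\ell}\ug_j\ue_j\Big)\et\gamma+\log\ug_\ell.
\end{equation}
A reset has $M=e^{-f}$ and replaces $\omega$ by $e^f\omega$. These rules do not involve $V$, and we use them to define a machine. Put $\langle\omega\rangle_s=\sum_je^{3\rho|j-s|}|\omega_j|$.

A \emph{state} of type $\iota$ is a triple $(s,\omega,\gamma)$ where $s\ge0$ is an integer congruent to $o_\iota$ modulo $m$, and
\[
 |\gamma|\le2e^{-W},\qquad\langle\omega\rangle_s\le W,\qquad\omega_j=0\quad(j\in J_\iota).
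\]
An \emph{arrow} from it consists of a type $\iota'$, an integer $s'\equiv o_{\iota'}$ with $m\le s'-s\le C_1m$, and coefficients for the moves of steps $s+1,\dots,s'$. Here $C_1$ is an absolute constant chosen below. When the above rules are applied from $(\omega,\gamma)$, we require that:
\begin{itemize}
\item[(a)] each move has $\ug_\ell\ge1/2$;
\item[(b)] after each operation, $\|\omega\|\le W^2$, $|\gamma|\le2e^{-W}$, and the product $U$ of the matrices so far has $\|U^{\pm1}\|\le W$;
\item[(c)] the final values satisfy $\langle\omega'\rangle_{s'}\le W$ and $|\gamma'|\le e^{-W}$.
\end{itemize}
The arrow carries the matrix $e^{\gamma E_{ss}}Ue^{-\gamma'E_{s's'}}$, for the final $U$, which has determinant $1$. It ends at the state obtained from $(s',\omega',\gamma')$ by setting to $0$ the coordinates of $\omega'$ in $J_{\iota'}$. This \emph{truncation} changes $\omega'$ by a vector of norm at most
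\[
 \zeta=We^{-3\Delta/(2W)}.
\]

Let $\ell'$ denote the slot of the latest move already made, or $0$ if there is none. We let $D\in\cD$ act by $\omega\mapsto D_{\ell'\ell'}D\omega$ and, at a move of $\ell$, by $\varepsilon\mapsto D_{\ell\ell}D_{\ell'\ell'}\varepsilon$ and $c_j\mapsto D_{\ell\ell}D_{jj}c_j$. This sends $\ug$ to $D_{\ell\ell}D\ug$ and $M$ to $DMD$. It is compatible with \eqref{eq:omega}, with resets, with (a)--(c) and with truncation. At a state of type $\iota$ we have $|\ell'-o_\iota|\le20W$, so $\ell'\notin J_\iota$ and the state is fixed by all changes of sign in $J_\iota$. Thus we have a machine.

\begin{lemma}\label{lem:base}
This machine has property $H(W/2,1/W,1,1)$.
\end{lemma}

\begin{proof}
Let a state $(s,\omega,\gamma)$, a final type $\iota'$ and a pulse $\Pi$ of amplitude at most $2/W$ be given. Take the least $s'\equiv o_{\iota'}$ such that $(s,s']$ contains $C_0$ complete epochs, for an absolute constant $C_0$ fixed below. We put $C_1=6C_0+7$.

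The sum $F$ of the vectors of the resets in $(s,s']$ has $\Var(F)=O(1)$, so $N(F)=O(1)$ by Lemma \ref{lem:flow}. Hence $e^F$ is a product, over the classes $S$ and the $z$ with $|z|=1$, of matrices which act on each of the disjoint pairs $\{j-z,j\}$, $j\in S$, as $\diag(x,1/x)$ with $\log x=O(1)$. We use the identity
\[
 \begin{pmatrix}x&0\\0&1/x\end{pmatrix}=
 \begin{pmatrix}1&x-1\\0&1\end{pmatrix}
 \begin{pmatrix}1&0\\1&1\end{pmatrix}
 \begin{pmatrix}1&1/x-1\\0&1\end{pmatrix}
 \begin{pmatrix}1&0\\-x&1\end{pmatrix},
\]
and split each resulting factor, as well as $\Pi$, according to the classes of the row indices. This writes $\Pi e^F$ as a product of matrices
\[
 \prod_{i\in S}(I+u_iE_{i,i+z}),\qquad S\text{ a class},\quad|z|=1,\quad u_i=O(1),
\]
in each of which the factors commute. The number of these matrices is bounded in terms of the number of classes alone. We choose $C_0$ so that they can be assigned, in order, to distinct epochs with $S_k=S$. Within such an epoch, we assign $I+u_iE_{i,i+z}$ to the move of the slot $i+z$ provided by Proposition \ref{prop:sched}~3). To all other moves we assign $I$, and to the resets their matrices $e^{-f}$.

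Moving the resets to the right end of the product only multiplies the $u_i$ by factors $e^{O(1)}$, and we modify the $u_i$ to compensate for this. Then the assigned matrices have product $\Pi$, and their partial products $U$ satisfy $\|U^{\pm1}\|_{3\rho}=O(1)$.

We now choose the coefficients. Consider a move with assigned matrix $I+uE_{i\ell}$, where possibly $u=0$. Take $\varepsilon=1$ and $c_j=0$ for $j\ne i,\ell$. If $u\ne0$ then $a_i\le\alpha_t-W$, and in any case $a_\ell\le\alpha_t-W$. So we can choose $c_i$ and $c_\ell$ with
\[
 |c_ie^{a_i-\alpha_t}-u|\le e^{-W}\et|\ug_\ell-e^{-\gamma}|\le e^{-W}/2.
\]
The new $\gamma$ then has $|\gamma|\le e^{-W}$. If $\langle\omega\rangle_\ell=O(W)$ before the move, then \eqref{eq:g} gives $\langle\ug-\ue_\ell-u\ue_i\rangle_\ell=O(We^{-W})$, and \eqref{eq:omega} gives $\langle\omega\rangle_\ell=O(1)$ after it. Until the next move, or from the start until the first move, there are at most $20W$ steps and one reset. They multiply this weighted norm, centred at the current step, by at most $e^{66}$. So the estimates hold at all moves, and for large $W$ they give (a), (c) and the bounds on $\omega$ and $\gamma$ in (b).

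Let $M_k$ and $M_k^0$ be the products of the actual and of the assigned matrices in step $k$, and let $\gamma_k$ be the value of $\gamma$ after it. We have
\[
 e^{\gamma_{k-1}E_{k-1,k-1}}M_ke^{-\gamma_kE_{kk}}=(I+K_k)M_k^0,
\]
with $\det(I+K_k)=1$ and $\langle K_k\rangle_{k,3\rho}=O(We^{-W})$. Multiply these relations and move the $M_k^0$ to the right. This conjugates each $K_k$ by a partial product, which preserves the bound. By Lemma \ref{lem:local}, the result is $e^Y\Pi$ with
\[
 |Y|_\rho=O(W^{19}e^{-W})\le e^{-W/2}.
\]
The same argument for initial segments gives the last bound in (b). So we have an arrow, and as a path of length one it has excursion at most $1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
The constant $W$ is now fixed. Put $\lambda_k=(5/4)^kW/2$ and $\rho_k=2^{-k}/W$, so that $\rho_k\ge\lambda_k^{-4}$. By Lemma \ref{lem:base} and Proposition \ref{prop:gain}, property $H(\lambda_k,\rho_k,T_k,b_k)$ holds for all $k\ge0$, with $\log T_k=O(k^3)$ and $b_k\le b:=1+\sum_i\lambda_i^{-1/2}$.

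Fix the least $k$ with $\rho_k\Delta\le1$, and put $\epsilon=e^{-\lambda_k}$. Since $2^k=O(\Delta)$, the numbers $1/\epsilon$, $T_{k+1}$ and $m$ are all $e^{o(\Delta)}$ as $m\to\infty$. Moreover, for $Y$ of trace $0$,
\begin{equation}\label{eq:top}
 |Y|_{\rho_k}\le2|Y|_{\rho_k/2}\et|Y|_{\rho_k}=O(m\|Y\|).
\end{equation}

Suppose that a lift has been constructed up to the end of step $s$, and that there is a state $(s,\omega,\gamma)$ of type $0$ with
\begin{equation}\label{eq:ind}
 V=e^{Y_0}e^{\gamma E_{00}},\qquad|Y_0|_{\rho_k}\le\epsilon,\qquad\|\ur-V\omega\|\le6K\zeta,
\end{equation}
where $K=4We^b$. This holds at the start, with $V=I$, $\ur=0$ and the state $(0,0,0)$. Call the current matrix $V_0$. Apply Proposition \ref{prop:gain} at level $k$ to this state and to $Y_0$, with $\Pi=I$ and $\iota=0$. We continue the lift with the coefficients of the resulting path. The product $U$ of the matrices of the machine, from the start of the path to any operation, satisfies $\|U^{\pm1}\|\le K$, by (b) and the bound on the excursion.

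The lift deviates from the machine only because of the truncations. To control this, put $\ud=\ur-V\omega$, where $V,\ur$ come from the lift and $\omega$ comes from the machine. A reset leaves $\ud$ unchanged. By \eqref{eq:move}, \eqref{eq:g} and \eqref{eq:omega}, a move replaces
\[
 V\ \text{ by }\ VM+\varepsilon\theta\,\ud\,\ue_\ell^T\et\ud\ \text{ by }\ -\varepsilon\theta\,\ud/\ug_\ell.
\]
So a move divides $\|\ud\|$ by at least $2$, while a truncation adds at most $\|V\|\zeta$. Each arrow contains a move. Hence $\|\ud\|\le6K\zeta$ as long as $\|V\|\le3K$, and each move then changes $VU^{-1}$ by $O(\zeta)$. There are $O(mT_{k+1})$ moves and $\|V_0^{\pm1}\|\le2$. For large $m$, it follows by induction that throughout the path
\begin{equation}\label{eq:shadow}
 \|VU^{-1}-V_0\|\le e^{-\Delta/W}\et\|V^{\pm1}\|\le3K.
\end{equation}
In particular, $\log\det V$ differs from the value of $\gamma$ in the machine by $O(me^{-\Delta/W})$, and $\|\ur\|\le3KW^2+1$.

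Let $(s',\omega',\gamma')$ be the final state. At that point $V_0U=e^Ye^{\gamma'E_{00}}$, with $|Y|_{\rho_k}\le2\epsilon^{5/4}$ by \eqref{eq:top}. Put $\gamma''=\log\det V$. As $|\gamma'|\le e^{-W}$, the triple $(s',\omega',\gamma'')$ is a state of type $0$. By \eqref{eq:top} and \eqref{eq:shadow}, the logarithm $Y'$ of $Ve^{-\gamma''E_{00}}$ has trace $0$ and satisfies
\[
 |Y'|_{\rho_k}\le2\epsilon^{5/4}+O(m^2e^{-\Delta/W})\le\epsilon.
\]
Thus \eqref{eq:ind} holds again at $s'>s$.

Repeating this, we lift the whole schedule while keeping $\|V^{\pm1}\|$, $|\det V|^{\pm1}$ and $\|\ur\|$ below an absolute constant. Lemma \ref{lem:lift} provides a unit vector $\uu$ with $\|\uR-\uL_\uu\|_\infty=O(1)$. Since $\|\uP-\uR\|_\infty=O(W)$ and $W$ is absolute, the theorem is proved.
\end{proof}

\end{document}
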